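\documentclass[aps,pre,11pt,preprint,tightenlines,eqsecnum,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\cS}{\mathcal S}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{Solvability and Orbits of the Generalized Nonlinear Extension of Quantum Mechanics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the couplings for which the generalized nonlinear quantum mechanics of Chodos and Cooper can be solved by quadratures. They form six planes in the space of the four essential couplings. Off these planes, the differential Galois group of a generic solution is $SL(2,\mathbb C)$. In the oscillatory range we prove, for every choice of couplings, that closed trajectories occur for a countable dense set of amplitudes. We find all oscillatory trajectories that obey the law of areas, and we show that the only Keplerian orbits the model gives for an otherwise free particle are circles.
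\end{abstract}
\maketitle

\section{Introduction of the model}

Chodos and Cooper have proposed an extension of quantum mechanics in which two state vectors are coupled through their inner products \cite{cc23,cc24}. Its general form \cite{cc25} is
\begin{align}
i\frac{d|\psi\rangle}{dt}&=[H+\alpha_1n_1+\alpha_2n_2+i\mu n_2]|\psi\rangle+(g+\lambda)\gamma|\phi\rangle,\nonumber\\
i\frac{d|\phi\rangle}{dt}&=[H+\beta_1n_1+\beta_2n_2-i\mu n_1]|\phi\rangle+(g^*-\lambda)\gamma^*|\psi\rangle. \label{eom}
\end{align}
Here $n_1=\langle\psi|\psi\rangle$, $n_2=\langle\phi|\phi\rangle$, $\gamma=\langle\phi|\psi\rangle$ and $g=a+ib$, and the couplings other than $g$ are real. The sum $N=n_1+n_2>0$ is conserved. Expectation values are taken with $\rho=(|\psi\rangle\langle\psi|+|\phi\rangle\langle\phi|)/N$.

In \cite{cc25} the evolution of the inner products was reduced to that of a particle in one dimension, which oscillates if $-b<\mu<0$. The state vectors were found for the ``simple solution'', in which this particle is at rest, and the resulting trajectory is a harmonic ellipse. The model was described as not completely integrable, without a proof. The authors also asked whether it could account for classical gravitational motion.

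Two papers have taken the subject further. Bagchi and Ghose-Choudhury \cite{bg} studied the equations for the inner products as Levinson--Smith and Li\'enard equations. Chodos and Purtova \cite{cp} showed that parallel state vectors give ordinary quantum mechanics, solved the case $b+\mu=a=\lambda=0$, and treated small oscillations to first order. They also proved that one period of oscillation acts on the state vectors by an element of $SU(2)$, and they studied the resulting quasi-periodic trajectories numerically. They note that a full analytic treatment has not proved possible.

In this paper we establish four results, whose precise forms are given in Secs.~III and IV.
\begin{enumerate}
\item[(I)] The model can be solved by quadratures on six planes in the space of $(a,b,\lambda,\mu)$. Off these planes a generic solution cannot be so obtained.
\item[(II)] For $-b<\mu<0$, no choice of couplings makes the rotation angle per period independent of the amplitude. Closed trajectories therefore occur for a countable dense set of amplitudes.
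\item[(III)] Apart from the simple solution, a bounded trajectory in this range can obey the law of areas only if $a=\lambda=0$ and $\mu=-b/2$.
\item[(IV)] For all couplings and initial data, a trajectory that obeys Newton's inverse-square law is a circle.
\end{enumerate}
Our main tool is differential Galois theory \cite{vdps,kov}. It was applied to a related question, the orientation of a constrained rigid body whose angular velocity is known, by Fedorov, Maciejewski and Przybylska \cite{fmp}.

\subsection{The $\tau$-$\delta$ problem}

We remove $H$ by passing to the interaction picture. We remove the $\alpha_i$ and $\beta_i$ by multiplying the two vectors by phases, which are given by quadratures and cancel in $\rho$. The vectors then stay in a fixed two-dimensional subspace. Define
\be
\tau=n_1-n_2,\qquad \delta=|\gamma|^2,\qquad \cS=n_1n_2-\delta,\qquad r=b+\mu .
\ee
Equations (\ref{eom}) give
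\be
\dot\tau=4r\delta+4\mu\cS,\qquad \dot\gamma=[-r\tau+i(a\tau-\lambda N)]\gamma,\qquad \dot\cS=-2\mu\tau\cS .
\ee
If we introduce $\xi$ by $\dot\xi=-\tau$, then
\be\label{V}
\delta=\delta_0e^{2r\xi},\qquad \cS=\cS_0e^{2\mu\xi},\qquad \tau^2=N^2-V(\xi),\qquad V=4\delta+4\cS ,
\ee
and $\ddot\xi=-V'/2$. This is the Hamiltonian problem of \cite{cc25}, in a coordinate that also covers $r=0$.

If $\delta_0=0$ or $\cS_0=0$, each state vector keeps its direction and the solution is elementary. Unless we say otherwise, both constants are positive. The potential is confining exactly when $r\mu<0$. Interchanging $\psi$ and $\phi$ reverses the signs of $b$, $\mu$ and $\lambda$, so this case reduces to $-b<\mu<0$.

For $(r,\mu)\ne(0,0)$, we call a solution \emph{regular} if $\delta_0,\cS_0>0$ and all complex zeros of $N^2-V(\xi)$ are simple. At a multiple zero we would have $4b\delta=-\mu N^2$ and $4b\cS=rN^2$. This is impossible if $br\mu=0$. Otherwise it fixes the value of the constant $|\cS|^r/|\delta|^\mu$. Regularity thus excludes at most one value of this constant for given $N$. When $r\mu<0$, that value belongs to the simple solution.

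\section{Vector and matrix formulations of the equations of motion}

\subsection{Bloch vectors and a duality}

On the two-dimensional subspace we write
\be
|\psi\rangle\langle\psi|=\tfrac12(n_1+\vec A\cdot\vec\sigma),\qquad |\phi\rangle\langle\phi|=\tfrac12(n_2+\vec B\cdot\vec\sigma),
\ee
so that $|\vec A|=n_1$ and $|\vec B|=n_2$. Multiplying out the Pauli matrices, we find
\begin{align}
\dot{\vec A}&=(r+\mu)n_2\vec A+(r-\mu)n_1\vec B+(a+\lambda)\vec B\times\vec A,\nonumber\\
\dot{\vec B}&=-(r+\mu)n_1\vec B-(r-\mu)n_2\vec A+(a-\lambda)\vec A\times\vec B. \label{bloch}
\end{align}
If $\theta$ is the angle between the two vectors, then
\be\label{theta}
\delta=n_1n_2\cos^2\frac\theta2,\qquad \cS=n_1n_2\sin^2\frac\theta2,\qquad \dot\theta=b\tau\sin\theta .
\ee
The Bloch vector of $\rho$ is $\vec R=(\vec A+\vec B)/N$. It obeys
\be\label{R}
R^2=1-\frac{4\cS}{N^2},\qquad N\dot{\vec R}=2\mu(n_2\vec A-n_1\vec B)+2\lambda\vec B\times\vec A ,
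\ee
and hence
\be\label{speed}
N^2|\dot{\vec R}|^2=16\,\cS\,[\mu^2(\delta+\cS)+\lambda^2\delta].
\ee

Equations (\ref{bloch}) are invariant under the \emph{duality}
\be\label{dual}
\vec B\to-\vec B,\qquad (r,\mu,a,\lambda)\to(\mu,r,-\lambda,-a).
\ee
It interchanges $\delta$ and $\cS$, and it leaves $\tau$, $\xi$ and $V$ unchanged.

\subsection{The linear system}

Write $\gamma=\sqrt\delta\,e^{i\Lambda}$, where $\dot\Lambda=a\tau-\lambda N$. Let $Y$ be the matrix whose rows $y_1$ and $y_2$ are the components of $e^{-i\Lambda/2}\cS^{-1/4}|\psi\rangle$ and $e^{i\Lambda/2}\cS^{-1/4}|\phi\rangle$ in a fixed orthonormal basis. Then
\be\label{Y}
\dot Y=MY,\qquad
M=\begin{pmatrix}w&-i(g+\lambda)\sqrt\delta\\-i(g^*-\lambda)\sqrt\delta&-w\end{pmatrix},\qquad
w=\frac{(\mu+i\lambda)N-ia\tau}{2},
\ee
and
\be\label{Gamma}
YY^\dagger=\Gamma\equiv\frac1{\sqrt\cS}\begin{pmatrix}n_1&\sqrt\delta\\ \sqrt\delta&n_2\end{pmatrix}.
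\ee
Up to diagonal phases and a constant factor, this is the system used in \cite{cp}. Since $\tr M=0$ and $\det\Gamma=1$, we can choose the basis so that $\det Y=1$. We will need
\be\label{k}
M^2=w^2-k\delta,\qquad k=(g+\lambda)(g^*-\lambda)=a^2+(b-i\lambda)^2 .
\ee

By (\ref{Gamma}), the Bloch vectors can be expressed without complex conjugation:
\be\label{proj}
(|\psi\rangle\langle\psi|)^T=\sqrt\cS\,Y^{-1}\Gamma\,\Pi_1Y,\qquad (|\phi\rangle\langle\phi|)^T=\sqrt\cS\,Y^{-1}\Gamma\,\Pi_2Y ,
\ee
where $\Pi_1={\rm diag}(1,0)$ and $\Pi_2={\rm diag}(0,1)$.

\section{Solution by quadratures}

We take the solution of the $\tau$-$\delta$ problem as given. Let $K$ be the field of functions of $t$ generated over $\mathbb C$ by $\tau$ and by all the $e^{s\xi}$ with $s$ real. It is closed under differentiation and complex conjugation, and it contains the entries of $M$ and $\Gamma$.

A solution is \emph{solvable by quadratures} if the components of the state vectors can be reached from $K$ in finitely many steps. Each step adjoins an integral, the exponential of an integral, or an algebraic function. The factors that relate the state vectors to $Y$ are of this kind, so it is equivalent to ask this of $Y$.

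Let $G$ be the group of automorphisms of $K(Y)$ that fix $K$ and commute with $d/dt$. Each of them acts as $Y\to Yh$ with a constant matrix $h\in SL(2,\mathbb C)$. We use the following standard facts.
\begin{itemize}
\item $G$ is an algebraic group. The Galois correspondence holds, and in particular the functions fixed by $G$ are exactly those in $K$ \cite{vdps}.
\item $Y$ is solvable by quadratures if and only if the identity component of $G$ is solvable \cite{vdps}. In our case this means $G\ne SL(2,\mathbb C)$.
\item A proper algebraic subgroup of $SL(2,\mathbb C)$ is finite, or has an invariant line, or consists in some basis of diagonal and antidiagonal matrices \cite{kov}.
\end{itemize}

By (\ref{proj}), $h$ acts on $\vec A$ and $\vec B$ by a common complex rotation. The elements of $SU(2)$ give all the real rotations. Only $h=\pm1$ can fix both vectors, since they are not parallel, so $K(Y)$ has degree at most two over $K(\vec A,\vec B)$. It follows that the duality (\ref{dual}) preserves solvability.

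\medskip
\noindent\textbf{Result I.} \emph{If the couplings lie on one of the six planes in Table \ref{tab}, every solution is solvable by quadratures. Otherwise every regular solution has $G=SL(2,\mathbb C)$, and is not solvable by quadratures.}

\begin{table}[h]
\caption{The solvable cases.}\label{tab}
\begin{tabular}{lll}
\hline
Case\quad & Couplings\qquad\qquad\qquad & Vector of constant direction\\ \hline
1 & $\mu=\lambda=0$ & $\vec A+\vec B$\\
2 & $b+\mu=a=0$ & $\vec A-\vec B$\\
3 & $a=\lambda=0$ & $\vec A\times\vec B$\\
4 & $b=\mu=0$ & $(a-\lambda)\vec A+(a+\lambda)\vec B$\\
5 & $b=0,\ a=-\lambda$ & $\vec A$\\
6 & $b=0,\ a=\lambda$ & $\vec B$\\ \hline
\end{tabular}
\end{table}

\subsection{The six solvable cases}

In each case, (\ref{bloch}) shows that the vector in the last column has a constant direction. This vector is nonzero, except in Case 4 with $a=\lambda=0$, which belongs to Case 3. The rotations in $G$ must preserve that direction, so $G\ne SL(2,\mathbb C)$. This proves the first half of Result I.

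Case 1 is the model of \cite{cc23}. Case 2 is its dual, and it contains the solution of \cite{cp} as the line $\lambda=0$. In Case 4, both Bloch vectors precess uniformly about the conserved vector.

Only Case 3 meets the oscillatory range. There $\vec A$ and $\vec B$ stay in a plane, and their polar angles $\theta_1$ and $\theta_2=\theta_1+\theta$ obey
\be\label{planar}
\dot\theta_1=bn_2\sin\theta,\qquad \dot\theta_2=bn_1\sin\theta .
\ee
In a suitable basis and up to constant phases, the general solution is therefore
\be
|\psi\rangle=\sqrt{n_1}\begin{pmatrix}\cos(\theta_1/2)\\ \sin(\theta_1/2)\end{pmatrix},\qquad
|\phi\rangle=\sqrt{n_2}\begin{pmatrix}\cos(\theta_2/2)\\ \sin(\theta_2/2)\end{pmatrix},
\ee
with $\theta_{1,2}=\mp\frac12\theta+\frac12bN\int\sin\theta\,dt$.

\subsection{The general case}

Suppose that the couplings lie on none of the six planes, that the solution is regular, and that $G\neq SL(2,\mathbb C)$. These assumptions are invariant under duality. They imply that $(a,\lambda)\ne(0,0)$, that $(r,\mu)\ne(0,0)$, and that neither off-diagonal entry of $M$ vanishes. We derive a contradiction in four steps.

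\medskip
\emph{Step 1: $G$ has an invariant polynomial.} We claim that there is a homogeneous polynomial $F\ne0$ in two variables, of degree $m\ge1$, with $F(yh)=F(y)$ for all $h\in G$. If $G$ is finite, take the product of the translates of a linear form. If $G$ consists of diagonal and antidiagonal matrices, take the square of the product of the two coordinates.

It remains to consider an invariant line $\mathbb Cv$. A line is invariant exactly when the ratio of the components of $Yv$ lies in $K\cup\{\infty\}$. Let $J=i\sigma_2$. Since $\det Y=1$, we have $Y^\dagger J\bar Y=J$, and so for real $t$
\be
YJ\bar v=\Gamma J\,\overline{Yv}.
\ee
The ratio of the components of the right side lies in $K\cup\{\infty\}$. Thus $J\bar v$, which is orthogonal to $v$, spans a second invariant line. Then $G$ is diagonal in some basis, and the claim follows.

Now define $Q=(Q_0,\dots,Q_m)$ by
\be
F(y_1+uy_2)=\sum_{j=0}^m\binom mj u^jQ_j .
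\ee
The $Q_j$ are fixed by $G$, so they lie in $K$. They are not all zero, because $y_1$ and $y_2$ are independent. From (\ref{Y}),
\be\label{Q}
\dot Q_j=(m-2j)wQ_j-i\sqrt\delta\,[(m-j)(g+\lambda)Q_{j+1}+j(g^*-\lambda)Q_{j-1}].
\ee
We write this as $\dot Q=\pi_m(M)Q$, where $\pi_m$ is the representation of spin $m/2$.

Neither $Q_0=F(y_1)$ nor $Q_m=F(y_2)$ can vanish identically. If $Q_0$ did, then $y_1$ would lie on one of the finitely many lines where $F=0$. But $\det(y_1,\dot y_1)=-i(g+\lambda)\sqrt\delta\ne0$. The same argument applies to $y_2$.

\medskip
\emph{Step 2: $Q$ is built from finitely many exponentials.} Consider the surface $\Sigma$ defined by $\tau^2=N^2-V(\xi)$, with $\xi$ and $\tau$ complex. The right side has a real zero, and all its zeros are simple, so $\Sigma$ is smooth and connected. Every element of $K$ is a meromorphic function on $\Sigma$.

The differential $dt=-d\xi/\tau=2\,d\tau/V'$ is holomorphic on $\Sigma$, and so is $M$. Equation (\ref{Q}) therefore has no singular point on $\Sigma$, and $Q$ has no poles. Separate the parts even and odd in $\tau$:
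\be
Q=Q^+(\xi)+\tau Q^-(\xi).
\ee
Both $Q^+$ and $Q^-$ are entire, because $\tau$ is a local coordinate at each branch point. Their components are quotients of finite sums $\sum c_je^{s_j\xi}$ with real $s_j$.

Ritt's theorem \cite{ritt} states that an entire quotient of two finite exponential sums with constant coefficients is itself such a sum. The exponents of the quotient are real in our case, since the largest and smallest imaginary parts of the exponents add under multiplication. Thus the components of $Q^\pm$ are finite sums of real exponentials.

\medskip
\emph{Step 3: behavior at the ends.} There are four \emph{ends}, given by $\xi\to\pm\infty$ along the real axis on each of the two sheets. At each end $|\tau|$ has a nonzero limit, which is infinite for at least two of them.

A component of $Q$ that is bounded at all four ends is constant. Indeed, its parts $Q_j^+$ and $\tau Q_j^-$ are then bounded on the real axis. A bounded sum of real exponentials is constant, and $Q_j^-$ tends to zero where $\tau$ is infinite.

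At each end, $dQ/d\xi=\pi_m(-M/\tau)Q$, and $-M/\tau$ tends to a finite matrix with eigenvalues $\pm\nu$. Expanding $\tau$ by the binomial series, we obtain $Q$ as a convergent series of real exponentials. This series is not zero, since $\Sigma$ is connected. If its leading term is $e^{s\xi}Q_\infty$, the differential equation shows that $s$ is an eigenvalue of the limit of $\pi_m(-M/\tau)$. Hence $s=j\nu$ for an integer $j$.

We call an end \emph{good} if $\nu$ is not a nonzero real number. At a good end $s=0$, because $s$ is real, and so $Q$ is bounded there.

The value of $\nu$ follows from (\ref{k}). Where $V\to\infty$, let $z$ be the limit of $\delta/(\delta+\cS)$. Then $w/\tau\to-ia/2$ and $\delta/\tau^2\to-z/4$, so
\be\label{nuinf}
4\nu^2=-a^2(1-z)+(b-i\lambda)^2z .
\ee
Such an end is good if $z=0$, or if $b=0$, or if $z=1$ and $\lambda\ne0$. Where $\delta\to0$ and $\tau$ has a finite limit $\tau_\infty$, we have
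\be\label{nufin}
2\nu=(\mu+i\lambda)\frac N{\tau_\infty}-ia .
\ee
Such an end is good if $\mu=0$. If $\cS\to0$ as well, then $\tau_\infty=\pm N$, and the end is good if $a\ne\pm\lambda$ with the corresponding sign.

\medskip
\emph{Step 4: the four possibilities.}
\begin{enumerate}
\item[(i)] $r\mu<0$. By duality we may assume $\lambda\ne0$. At every end $V\to\infty$, with $z=0$ or $z=1$.
\item[(ii)] $r\mu=0$. By duality we may assume $\mu=0$. Then $\lambda\ne0$, since we are not in Case 1. Two ends have $z=1$, and the other two are governed by (\ref{nufin}).
\item[(iii)] $r\mu>0$ and $a^2\ne\lambda^2$. By duality we may assume $|\mu|\ge|r|$. Two ends have $z=0$ or $b=0$, and the other two have $\tau_\infty=\pm N$.
\end{enumerate}
In these three cases all the ends are good, so $Q$ is constant. Equation (\ref{Q}) with $j=0$ gives
\be
wQ_0=i(g+\lambda)\sqrt\delta\,Q_1 .
\ee
The functions $w$ and $\sqrt\delta$ are linearly independent. If $a\neq0$, this is because only $w$ changes between the sheets. If $a=0$, then $w$ is a nonzero constant, while $\sqrt\delta$ is not constant because $r\ne0$. Hence $Q_0=0$, contrary to Step 1.

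\begin{enumerate}
\item[(iv)] $r\mu>0$ and $a^2=\lambda^2\ne0$. Now $b\ne0$, since we are not in Case 5 or 6. By duality we may assume $|r|>|\mu|$.
\end{enumerate}
The two ends with $V\to\infty$ have $z=1$ and are good. One of the ends with $\tau_\infty=\pm N$ is also good. The real motion reaches the remaining end as $t\to+\infty$ or $t\to-\infty$. There $\delta/\cS\to0$, one of the norms tends to $N$, and the other norm $n_i$ is $O(\cS)$ because $n_1n_2=\delta+\cS$. Therefore
\be
|y_i|^2=n_i/\sqrt\cS\to0 .
\ee
The component $F(y_i)$ is bounded at three ends and tends to zero at the fourth. It vanishes identically, again contrary to Step 1. This completes the proof of Result I.

\section{Properties of the rotation angle and the trajectory function}

Until Sec.~IV\,D we assume $-b<\mu<0$. Put $q=-\mu/b$, which lies between 0 and 1, and let $N_0^2$ be the minimum of $V$. With $\eta=2b\xi$ measured from the minimum,
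\be\label{W}
4\delta=N_0^2\,qe^{(1-q)\eta},\qquad 4\cS=N_0^2(1-q)e^{-q\eta},\qquad
W\equiv\frac V{N_0^2}=qe^{(1-q)\eta}+(1-q)e^{-q\eta}.
\ee
We measure the amplitude by $\epsilon=N/N_0\ge1$. The simple solution has $\epsilon=1$. At fixed $N$, the limit $\epsilon\to\infty$ is the linear limit of \cite{cp}.

\subsection{The rotation angle}

For $\epsilon>1$, the matrices $M$ and $\Gamma$ have a common period $T$. As shown in \cite{cp}, it follows from (\ref{Y}) and (\ref{Gamma}) that $Y(t+T)=Y(t)U$ with a constant $U\in SU(2)$. In each period, $\vec A$, $\vec B$ and $\vec R$ are therefore rotated about a fixed axis through an angle $\Theta$, where
\be
f(\epsilon)\equiv\tfrac12\tr U=\cos\frac\Theta2 .
\ee
Apart from the couplings, $f$ depends only on $\epsilon$, since $N_0$ can be absorbed in the unit of time. It is real analytic for $\epsilon>1$. We compute it in three limits.

As $\epsilon\to1$, the matrix $M$ becomes constant, with eigenvalues $\pm i\sigma$, and $T\to2\pi/\Omega$. From (\ref{k}) and (\ref{W}) we recover the frequencies of \cite{cc25,cp},
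\be
4\sigma^2=N^2[a^2q+\lambda^2(1-q)+b^2q(1-q)],\qquad \Omega^2=2N^2b^2q(1-q).
\ee
Thus
\be\label{f1}
f(1)=\cos\left(\frac{\pi}{\sqrt2}\sqrt{1+\frac{a^2}{b^2(1-q)}+\frac{\lambda^2}{b^2q}}\;\right).
\ee

Next let $\epsilon\to\infty$. With $x=\tau/N$, Eqs.~(\ref{theta}) and (\ref{W}) give
\be
x^2=1-\frac W{\epsilon^2},\qquad
W=\frac{q^q(1-q)^{1-q}}{\sin^{2(1-q)}(\theta/2)\,\cos^{2q}(\theta/2)} .
\ee
The angle $\theta$ oscillates between two turning points $\theta_-$ and $\theta_+$, which tend to $0$ and $\pi$. The function $\ln W$ is convex in $\theta$, with minimum zero. Hence $x^2\ge1-\epsilon^{-2u}$ at a fraction $u$ of the way from either turning point to the minimum. It follows that
\be\label{I}
I\equiv\int_{\theta_-}^{\theta_+}\left(\frac1{|x|}-1\right)d\theta
\le\pi\int_0^\infty\left(\frac1{\sqrt{1-\epsilon^{-2u}}}-1\right)du=\frac{\pi\ln2}{\ln\epsilon}.
\ee

By (\ref{bloch}), the unit vector $\hat A=\vec A/n_1$ moves with speed $n_2\sin\theta\sqrt{b^2+(a+\lambda)^2}$. During the half period in which $\tau>0$ and $\theta$ grows from $\theta_-$ to $\theta_+$, its path has length
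\be
\frac{\sqrt{b^2+(a+\lambda)^2}}{b}\int_{\theta_-}^{\theta_+}\frac{n_2}{\tau}\,d\theta=\frac{\sqrt{b^2+(a+\lambda)^2}}{2b}\,I\to0 .
\ee
In the other half period the same estimate holds for $\hat B=\vec B/n_2$, with $\lambda\to-\lambda$.

So in the first half period $\hat A$ is nearly at rest while $\hat B$ moves to its antipode. In the second, $\hat B$ is nearly at rest while $\hat A$ rejoins it. Therefore $\hat A(T)+\hat A(0)\to0$. A rotation through $\Theta$ displaces a unit vector by at most $2|\sin(\Theta/2)|$, and we conclude that
\be\label{finf}
\lim_{\epsilon\to\infty}f(\epsilon)=0 .
\ee
Near the linear limit, the rotation approaches a half turn for all values of the couplings.

The limits (\ref{f1}) and (\ref{finf}) coincide on infinitely many surfaces in the space of couplings, so they do not yet exclude a constant $f$. We show in the appendix that $f$ continues analytically to the whole half line $\epsilon\ge0$, and that
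\be\label{f0}
f(0)=1-\cosh\frac{\pi a}b-\cosh\frac{\pi\lambda}b\le-1 .
\ee
Comparing this with (\ref{finf}), we see that $f$ is never constant on $\epsilon>1$.

In Case 3 the angle is explicit. From (\ref{theta}) and (\ref{planar}),
\be
\Theta=\int_{\theta_-}^{\theta_+}\frac{d\theta}{\sqrt{1-W/\epsilon^2}} .
\ee
It tends to $\sqrt2\,\pi$ as $\epsilon\to1$ and, by (\ref{I}), to $\pi$ as $\epsilon\to\infty$. Every rational value of $\Theta/2\pi$ between $1/2$ and $1/\sqrt2$ therefore occurs, whatever the value of $\mu/b$ in the range.

\subsection{Closed trajectories}

As in \cite{cc25,cp}, let $H$ depend only on the momentum, and let $\vec X(t)$ be the expectation value of the position. We assume that the relevant matrix elements of position and velocity exist. In the interaction picture the position operator is linear in $t$, so
\be\label{Xgen}
\vec X=\vec X_0+L\vec R+t\,(\vec V_0+L_1\vec R),
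\ee
where the real vectors $\vec X_0,\vec V_0$ and the real $3\times3$ matrices $L,L_1$ are constant.

The function $\vec R$ is quasi-periodic, and a quasi-periodic function that tends to zero vanishes identically. Every bounded trajectory thus has the form assumed in those papers,
\be\label{X}
\vec X=\vec X_0+L\vec R .
\ee

\noindent\textbf{Result II.} \emph{Let $-b<\mu<0$ and $\epsilon>1$, and let $L$ have rank at least two. The trajectory (\ref{X}) is periodic if and only if $\Theta/2\pi$ is rational. For every choice of couplings, this holds for a countable dense set of values of $\epsilon$.}

\medskip
The last statement follows because $f$ is analytic and not constant. Each of its level sets is discrete, and on every interval it takes some value $\cos\pi u$ with $u$ rational. That a rational angle gives a periodic trajectory is immediate from the Floquet relation of \cite{cp}.

For the converse, let $\Theta/2\pi$ be irrational, and take the axis of rotation as the third axis. Then
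\be
R_1+iR_2=e^{i\Theta t/T}Z(t),
\ee
where $Z$ and $R_3$ have period $T$. The matrix $L$ cannot annihilate both of the first two axes. Hence each nonzero Fourier coefficient of $Z$ contributes a frequency $(\Theta+2\pi j)/T$ to $\vec X$, which no other term can cancel.

No two of these frequencies are commensurate. If $\vec X$ is periodic, $Z$ has at most one nonzero coefficient, and $|Z|$ is constant. By (\ref{R}),
\be\label{R3}
R_3^2=1-4\cS/N^2-|Z|^2
\ee
then lies in $K$.

If $(a,\lambda)\ne(0,0)$, Result I gives $G=SL(2,\mathbb C)$. Applying $G$ to (\ref{R3}), we find that $\vec R$ has the same squared component along every unit vector. This is impossible, since $N^2R^2=\tau^2+4\delta>0$. If $a=\lambda=0$, then $R_3=0$, and (\ref{R3}) makes $\cS$ constant, which contradicts $\epsilon>1$. This proves Result II.

\subsection{The law of areas}

Motion under any central force conserves the angular momentum about the center. We now ask when this can happen here.

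\medskip
\noindent\textbf{Result III.} \emph{Let $-b<\mu<0$ and $\epsilon>1$. Suppose that, for a trajectory (\ref{X}) and some fixed point $\vec X_c$, the vector $(\vec X-\vec X_c)\times\dot{\vec X}$ is a nonzero constant. Then $a=\lambda=0$ and $\mu=-b/2$. For these couplings}
\be\label{duff}
\ddot{\vec R}=-\tfrac12b^2N^2(1-R^2)\vec R ,
\ee
\emph{and every trajectory (\ref{X}) conserves its angular momentum about $\vec X_0$.}

\medskip
Under the hypothesis, the motion lies in a plane through $\vec X_c$. Its Cartesian coordinates in that plane, measured from $\vec X_c$, are $\vec\ell_i\cdot\vec R+c_i$ with $i=1,2$. The hypothesis reads
\be\label{area}
(\vec\ell_1\times\vec\ell_2)\cdot(\vec R\times\dot{\vec R})+\vec c\cdot\dot{\vec R}=h_0\ne0,\qquad \vec c=c_1\vec\ell_2-c_2\vec\ell_1 .
\ee
If $(a,\lambda)\ne(0,0)$, Result I shows that (\ref{area}) remains true after any rotation of $\vec R$. Averaging over all rotations gives $h_0=0$, a contradiction.

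So $a=\lambda=0$, and we may take the $\vec\ell_i$ in the plane of $\vec A$ and $\vec B$. They are independent, since a bounded motion on a line cannot have constant nonzero angular momentum. By (\ref{R}), $\vec R\times\dot{\vec R}$ is normal to this plane and proportional to $\sqrt{\delta\cS}$. The velocity $\dot{\vec R}$ is parallel to $\hat A-\hat B$, and its length is proportional to $\sqrt{(\delta+\cS)\cS}$.

Suppose that $\vec c\ne0$, and let $\varphi$ be the angle from $\vec c$ to $\dot{\vec R}$. Equations (\ref{area}) and (\ref{planar}) give
\be
\cos\varphi=C(\xi)\equiv\frac{h_1+h_2\sqrt{\delta\cS}}{\sqrt{(\delta+\cS)\cS}},\qquad
\dot\varphi=\frac{bN}2\sin\theta=\frac{bN\sqrt{\delta\cS}}{\delta+\cS},
\ee
with real constants $h_1$ and $h_2$. Differentiating the first equation and squaring, we obtain
\be
(1-C^2)\,\frac{b^2N^2\delta\cS}{(\delta+\cS)^2}=\left(\frac{dC}{d\xi}\right)^2(N^2-V).
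\ee
Both sides are analytic on the whole real $\xi$ axis, so the identity holds everywhere on it. As $\xi\to-\infty$, we have $\cS\to\infty$, $\delta\to0$ and $C\to0$. The left side is then positive and the right side is not, a contradiction.

Hence $\vec c=0$, which means $c_1=c_2=0$. Now (\ref{area}) requires $\delta\cS$ to be constant, so $r+\mu=0$, that is, $\mu=-b/2$.

For these couplings, $\dot{\vec A}=bn_1\vec B$, $\dot{\vec B}=-bn_2\vec A$ and $\dot n_1=-\dot n_2=b(\delta-\cS)$. Therefore
\be
\ddot{\vec R}=b(\dot n_1-bn_1n_2)\vec R=-2b^2\cS\vec R ,
\ee
which is (\ref{duff}). It makes $\ddot{\vec X}$ parallel to $\vec X-\vec X_0$, and Result III is proved. At the same value $\mu=-b/2$, a cubic oscillator equation for the scalar $\tau$ was found in \cite{bg}.

\subsection{Keplerian orbits}

We now drop all restrictions on the couplings and the initial data, and return to the general trajectory (\ref{Xgen}).

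\medskip
\noindent\textbf{Result IV.} \emph{Suppose that on some time interval}
\be\label{kep}
\ddot{\vec X}=-k_0\,\frac{\vec X-\vec X_c}{|\vec X-\vec X_c|^3},\qquad k_0>0 .
\ee
\emph{Then the orbit is a circle, and $\tau$ and $\delta$ are constant.}

\medskip
The trajectory is analytic for all real $t$. Hence the relation
\be\label{kep2}
|\ddot{\vec X}|^2\,|\vec X-\vec X_c|^4=k_0^2
\ee
holds at all times. There is no collision, and (\ref{kep}) also holds at all times. A radial Kepler orbit has a collision in the past or the future, so the angular momentum is nonzero. The acceleration is then bounded.

If $\cS=0$, or if $\delta=\mu=0$, Eq.~(\ref{speed}) shows that $\vec R$ is constant, which contradicts (\ref{kep2}). Suppose next that $V$ is strictly monotonic. Then $|\xi|$ grows linearly at late times. If $\mu\ne0$, $\cS$ decays exponentially, and if $\mu=0$, $\delta$ does. In both cases $\dot{\vec R}$ decays exponentially, by (\ref{speed}).

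The third derivative of $\vec R$ is bounded, because the equations of motion are polynomial and $N$ is conserved. By Taylor's formula, $\ddot{\vec R}$ also decays exponentially. So does $\ddot{\vec X}$, while $\vec X=O(t)$. This again contradicts (\ref{kep2}).

There remain the cases $r=\mu=0$ and $r\mu<0$, with $\delta,\cS>0$. In both, $\vec R$ is quasi-periodic. Since
\be
\ddot{\vec X}=L\ddot{\vec R}+2L_1\dot{\vec R}+tL_1\ddot{\vec R}
\ee
is bounded, $L_1\ddot{\vec R}$ vanishes identically. Then $L_1\dot{\vec R}=0$, because $\vec R$ is bounded. The acceleration is now quasi-periodic and nonzero, so it does not tend to zero. The orbit is therefore an ellipse, and it has the form (\ref{X}).

If $r\mu<0$ and $\epsilon>1$, Result III and its proof apply. They show that $R^2$ is a quadratic form in $\vec X-\vec X_c$, and comparison of (\ref{duff}) with (\ref{kep}) gives
\be
\tfrac12b^2N^2(1-R^2)\,|\vec X-\vec X_c|^3=k_0 .
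\ee
On a Kepler ellipse, $1-R^2$ and $|\vec X-\vec X_c|$ are real trigonometric polynomials in the eccentric anomaly. Degrees add under multiplication, so both are constant. Then $\cS$ is constant, contrary to $\epsilon>1$.

We are left with the simple solution and with $r=\mu=0$. In both, $\tau$ and $\delta$ are constant and $\vec R$ rotates uniformly. Thus $\ddot{\vec X}=-\omega^2(\vec X-\vec X_1)$ for some constants $\omega$ and $\vec X_1$. Since the orbit does not lie on a line, (\ref{kep}) forces $\vec X_1=\vec X_c$, and then $|\vec X-\vec X_c|$ is constant. This proves Result IV.

\section{Conclusions and outlook}

The difficulty of solving the generalized model, noted in \cite{cc25,cp}, has a definite cause. Even with the $\tau$-$\delta$ problem solved, no finite number of quadratures gives the state vectors of a regular solution, except on six planes of couplings. In the oscillatory range the only exception is $a=\lambda=0$, for which we have given the general solution.

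Our proof does not exclude solutions in terms of higher special functions. For $(b+\mu)\mu>0$ and $b\neq0$, it also leaves open at most one value of the integration constant, at which the surface $\Sigma$ may be singular.

Closed orbits are not a peculiarity of the simple solution. For all couplings in the oscillatory range they occur for a dense set of amplitudes. That set has measure zero, and no tuning of the couplings closes every orbit.

Results III and IV bear on the proposed connection with gravity. The expected position of an otherwise free particle never follows an eccentric ellipse, a parabola or a hyperbola according to Newton's law. These are exact statements, and they do not rule out an approximate resemblance over a finite time. An exact derivation of Newtonian motion would require a change in the equations (\ref{eom}), in the underlying free Hamiltonian, or in the definition of the trajectory.

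\appendix
\section{Note on the continuation of the rotation angle}

We set $N_0=1$, so that $N=\epsilon$, and write (\ref{Y}) as
\be\label{Yeta}
\frac{dY}{d\eta}=-\frac{M}{2b\tau}\,Y,\qquad \tau^2=\epsilon^2-W(\eta).
\ee
For $\epsilon>1$, $2f$ is the trace of the monodromy along a loop that surrounds the real interval $I_\epsilon$ on which $W\le\epsilon^2$.

To follow the two turning points below $\epsilon=1$, consider the arc
\be
\eta=u(y)+iy,\qquad e^{u(y)}=\frac{(1-q)\sin qy}{q\sin(1-q)y},\qquad |y|\le\pi .
\ee
On this arc $W$ is real:
\be
W=(1-q)\,e^{-qu}\,\frac{\sin y}{\sin(1-q)y}.
\ee
The derivative $W'=q(1-q)e^{-q\eta}(e^\eta-1)$ vanishes on the arc only at $\eta=0$. Hence $W$ decreases strictly from 1 to 0 as $|y|$ goes from 0 to $\pi$. For $0\le\epsilon\le1$, let $I_\epsilon$ be the part of the arc on which $W\ge\epsilon^2$.

For all $\epsilon\ge0$, the set $I_\epsilon$ varies continuously and contains exactly two zeros of $\epsilon^2-W$, counted with multiplicity. On a loop that closely surrounds it, $\tau$ is single valued and nonzero. The same loop serves for all nearby values of $\epsilon$, and the trace of its monodromy is holomorphic in $\epsilon$.

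For $\epsilon\ne1$, the loop contracts to a cycle that runs along $I_\epsilon$ on one sheet and returns on the other. Changing the sign of $\tau$ reverses this cycle, which does not change a trace in $SL(2,\mathbb C)$. The trace is thus independent of that sign, and by continuity this is also true at $\epsilon=1$. We have obtained the continuation of $f$ to $\epsilon\ge0$.

At $\epsilon=0$, we have $w=-ia\tau/2$. Put
\be
\zeta=\frac\cS\delta=\frac{1-q}q\,e^{-\eta},\qquad \chi=\frac{\sqrt\delta}\tau,\qquad \chi^2=-\frac1{4(1+\zeta)} .
\ee
The function $\chi$ is single valued on the loop, so $\tilde Y={\rm diag}(1,\chi)\,Y$ has the same monodromy as $Y$. From (\ref{Yeta}),
\be
\zeta\frac{d\tilde Y}{d\zeta}=-\begin{pmatrix}\dfrac{ia}{4b}&\dfrac{i(g+\lambda)}{2b}\\[3mm]
-\dfrac{i(g^*-\lambda)}{8b(1+\zeta)}&\quad-\dfrac{ia}{4b}+\dfrac{\zeta}{2(1+\zeta)}\end{pmatrix}\tilde Y .
\ee
This system has three regular singular points. Their exponents are
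\be
\zeta=0:\ \pm\left(\frac14-\frac{i\lambda}{4b}\right);\qquad
\zeta=-1:\ 0,\ -\frac12;\qquad
\zeta=\infty:\ \frac{ia}{4b},\ \frac12-\frac{ia}{4b}.
\ee
Let $C_0$ and $C_1$ be the monodromy matrices around $0$ and $-1$, based at $\zeta=-1/2$. Their product is the inverse of the monodromy at infinity. The exponents give $\det C_0=1$, $C_1^2=1$, $\tr C_1=0$, and
\be
(\tr C_0)^2=-4\sinh^2\frac{\pi\lambda}{2b},\qquad (\tr C_1C_0)^2=4\sinh^2\frac{\pi a}{2b}.
\ee

The arc $I_0$ joins the points $\eta=\ln[(1-q)/q]\pm i\pi$, which are the only zeros of $W$ in the strip $|{\rm Im}\,\eta|\le\pi$. In the $\zeta$ plane it starts at $-1$, winds once around the origin, and returns to $-1$. The monodromy of the surrounding loop is therefore conjugate to $C_1C_0^{-1}C_1C_0$, or to its inverse.

This is the commutator $DC_0^{-1}D^{-1}C_0$, where $D=iC_1$ has unit determinant and zero trace. Fricke's identity for matrices in $SL(2,\mathbb C)$ \cite{gold} states that
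\be
\tr(DC_0^{-1}D^{-1}C_0)=(\tr D)^2+(\tr C_0)^2+(\tr DC_0)^2-\tr D\,\tr C_0\,\tr DC_0-2 .
\ee
It gives
\be
2f(0)=-2-4\sinh^2\frac{\pi\lambda}{2b}-4\sinh^2\frac{\pi a}{2b},
\ee
which is Eq.~(\ref{f0}).

\end{document}
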